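# Sharp upper bounds on packings of spheres of varying size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the linear programming bound of Cohn and Elkies to packings in which the radius of a ball is a Lipschitz function of its center, with no limit on the ratio of the largest radius to the smallest. In dimensions 8 and 24, the bound holds with no loss when the Lipschitz constant is small. Thus $E_8$ and the Leech lattice remain optimal among all such packings. As the dimension tends to infinity, the Cohn–Elkies exponent remains valid precisely for Lipschitz constants up to $\sqrt{e/2\pi}$. For every larger constant we find the optimal density to within a factor of $1+O(1/n)$.

**Contents**

1. Introduction
2. Periodic packings and auxiliary functions
3. Principal theorems
4. Conditions for a nearly sharp bound
5. Möbius transformations
6. Dimensions 8 and 24
7. High dimensions

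Appendix A. Technicalities about density
Appendix B. Square roots
References

## 1. Introduction

How much of $\mathbb R^n$ can be filled by nonoverlapping balls? If their sizes are unrestricted, nearly all of it can. If they are congruent, the answer is limited by the linear programming bound of Cohn and Elkies [CE, Theorem 3.1]. That bound is now known to be sharp in dimensions 8 [V], 24 [CKMRV], and 2 [O2]. In high dimensions its value is $(\sigma+o(1))^n$ [O1], where
$$\sigma=\sqrt{e/2\pi}=0.6577\ldots,$$
and Zubrilina [Z] has shown that the true density is smaller by an exponential factor. In this paper we weaken the hypothesis that the balls are congruent, and ask how far the same bound survives.

Define the *slope* of a packing, with centers $x$ and radii $r_x$, to be
$$\sup_{x\ne y}\frac{|r_x-r_y|}{|x-y|}.$$
Every packing has slope at most 1, and slope 0 means that the balls are congruent. If all radii lie in $[q,1]$, then the slope is at most $(1-q)/(1+q)$. Small slope is a much weaker condition, since it allows the radii to drift over any number of orders of magnitude. Let $\Delta_n(\varepsilon)$ be the supremum of the densities of packings in $\mathbb R^n$ with bounded radii and slope at most $\varepsilon$.

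Our main result is that for $n=8$ and $n=24$,
$$\Delta_n(\varepsilon)=\Delta_n(0)\quad\text{for all sufficiently small }\varepsilon>0 .$$
In particular, balls of nearly equal sizes cannot be packed more densely than equal balls in these dimensions. In the plane, the corresponding statement for radii in $[0.743,1]$ is a classical theorem of Böröczky and Blind (see [B]). We know of no earlier result of this kind in dimension 8 or 24.

There are two related lines of work. De Laat, Oliveira, and Vallentin [LOV] gave a matrix-valued form of the Cohn–Elkies bound for several radii and studied it numerically. The square that we expand in Section 3 is a rank one case of their positivity condition. Böröczky, Radchenko, and Ramos [BRR] proved stability theorems for congruent balls in dimensions 8 and 24. We need a different stability statement, which we prove directly.

The difficulty is that the optimal packings are locally flexible once the radii may vary. A Möbius transformation changes the sizes of the balls while preserving every tangency, so a change of radius has no local cost. We show that these are the only such deformations, that they force a quadratic identity among neighboring radii, and that this identity is incompatible with a summation by parts over the whole packing. The argument is a discrete relative of Liouville's theorem on conformal maps.

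In high dimensions we find the exact range of validity of the bound. For $\varepsilon\le\sigma$ we prove $\Delta_n(\varepsilon)\le(\sigma+o(1))^n$, and for $\sigma<\varepsilon\le1$ we prove
$$\Delta_n(\varepsilon)=\bigl(1+O(1/n)\bigr)\,\varepsilon^n .$$

Two limitations should be noted. We do not lower the known bounds for congruent balls. Also, our proof in dimensions 8 and 24 uses compactness and gives no numerical value for the admissible slope. The supremum of the admissible slopes is at most $\sqrt2-1$, as one sees by placing small balls in deep holes of the lattice, and we leave its determination open.

## 2. Periodic packings and auxiliary functions

It suffices to study periodic packings (see Appendix A). Let $X$ be the set of centers, $d_x=2r_x$ the diameters, and $T$ the quotient of $\mathbb R^n$ by the period lattice. We assume that $X$ has finitely many orbits. Sums over centers or pairs of centers are taken modulo the period lattice, unless one center or point is held fixed. If $v_n$ is the volume of the unit ball, then the density is
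$$\Delta=\frac{v_n}{2^n|T|}\sum_x d_x^n .$$

Fix $x$ and $D\ge1$. The balls with centers within $Dd_x$ of $x$ all lie in $B(x,2Dd_x)$, so
$$\sum_{y:\ |y-x|\le Dd_x}d_y^n\le(4Dd_x)^n. \tag{2.1}$$

We write $\widehat f(\xi)=\int f(x)e^{2\pi i\langle x,\xi\rangle}dx$. For radial $f$, we write $f(r)$ for its value at radius $r$. The following facts are proved in [V] and [CKMRV].

**Proposition 2.1.** *Let $(n,r_0)$ be $(8,\sqrt2)$ or $(24,2)$. There is a radial Schwartz function $g$ on $\mathbb R^n$ such that*

1. *$g(0)=\widehat g(0)=1$ and $\widehat g\ge0$;*
2. *$g(r)\le0$ for $r\ge r_0$, with equality only when $r^2$ is an even integer;*
3. *$\widehat g(r)$ is real analytic for $r>0$, and for $r>\sqrt2$ it equals $\sin^2(\pi r^2/2)\int_0^\infty B(t)e^{-\pi r^2t}dt$ with $B\ge0$.*

In Appendix B we deduce that $g$ is the convolution square of a real radial Schwartz function.

## 3. Principal theorems

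The first theorem holds in every dimension. For $\varepsilon=0$ it is the Cohn–Elkies bound given by $f$.

**Theorem 3.1.** *Suppose $\phi:\mathbb R^n\to\mathbb R$ is a radial Schwartz function, and $f=\phi*\phi$ satisfies $\widehat f(0)>0$ and $f(x)\le0$ for $|x|\ge1$. Then*
$$\Delta_n(\varepsilon)\le\frac{v_nf(0)}{2^n\widehat f(0)}+C\varepsilon^2,$$
*where $C$ depends only on $n$ and $\phi$.*

*Proof.* Normalize so that $f(0)=1$ and $\widehat\phi(0)>0$. Put $V=\widehat f(0)$ and $\Delta_f=v_n/(2^nV)$. For two centers $x,y$ let
$$m_{xy}=\frac{2d_xd_y}{d_x+d_y},\qquad t_{xy}=\frac{d_x-d_y}{d_x+d_y},\qquad \rho_{xy}=\frac{2|x-y|}{d_x+d_y}.$$
The packing condition says that $\rho_{xy}\ge1$ for $x\ne y$.

For $|t|\le1$ define $f_t$ by $\widehat{f_t}(\xi)=\widehat\phi((1+t)\xi)\,\widehat\phi((1-t)\xi)$. Taking Fourier transforms shows that
$$\int_{\mathbb R^n}\phi\Bigl(\frac{w-x}{d_x}\Bigr)\phi\Bigl(\frac{w-y}{d_y}\Bigr)dw=m_{xy}^n\,f_{t_{xy}}(\rho_{xy}).$$
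One of $1\pm t$ is at least 1, so $\partial_t^2f_t$ is bounded in every Schwartz seminorm, uniformly for $|t|\le1$. Since $f_t$ is even in $t$ and $f_0=f$, we obtain
$$|f_t(\rho)-f(\rho)|\le Ct^2\rho^{-2n-3}.$$

Now let
$$\Psi(w)=\sum_{x\in X}\phi\Bigl(\frac{w-x}{d_x}\Bigr)-V^{-1/2}.$$
Expanding the square gives
$$\int_T\Psi^2=\frac{|T|}V-\sum_xd_x^n+\sum_{x\ne y}m_{xy}^nf_{t_{xy}}(\rho_{xy}).$$
Therefore
$$\frac{2^n|T|}{v_n}(\Delta_f-\Delta)\ge S-CE, \tag{3.1}$$
where the *slack* $S$ and the *error* $E$ are
$$S=\int_T\Psi^2+\sum_{x\ne y}m_{xy}^n|f(\rho_{xy})|,\qquad E=\sum_{x\ne y}m_{xy}^nt_{xy}^2\rho_{xy}^{-2n-3}.$$

To estimate $E$, put
$$\omega(x,D)=\max\{1-d_y/d_x:\ |y-x|\le Dd_x\}.$$
By symmetry it is enough to consider pairs with $d_y\le d_x$. For such a pair, let $D$ be the least of $1,2,4,\dots$ with $|x-y|\le Dd_x$. Then $m_{xy}\le2d_y$, $t_{xy}\le\omega(x,D)$, and $\rho_{xy}\ge D/2$. By (2.1),
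$$E\le C\sum_{D=1,2,4,\dots}D^{-n-3}\sum_xd_x^n\,\omega(x,D)^2. \tag{3.2}$$
The slope condition gives $\omega(x,D)\le2\varepsilon D$, so $E\le C\varepsilon^2|T|$. Since $S\ge0$, the theorem follows. ∎

In dimensions 8 and 24 the slack absorbs the error entirely.

**Theorem 3.2.** *For $n\in\{8,24\}$ there exists $\varepsilon_n>0$ such that*
$$\Delta_8(\varepsilon_8)=\frac{\pi^4}{384}\qquad\text{and}\qquad\Delta_{24}(\varepsilon_{24})=\frac{\pi^{12}}{12!}.$$
*Every periodic packing of slope at most $\varepsilon_n$ that attains this density consists of congruent balls, and is similar to the $E_8$ or Leech lattice packing.*

**Corollary 3.3.** *For $n\in\{8,24\}$ there exists $q<1$ such that no packing of $\mathbb R^n$ with radii in $[q,1]$ is denser than the $E_8$ or Leech lattice packing.*

Theorem 3.2 is proved in Sections 4 through 6. Its counterpart in high dimensions is proved in Section 7.

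**Theorem 3.4.** *Fix $\varepsilon\in(0,1]$ and let $n\to\infty$.*

1. *If $\varepsilon\le\sigma$, then $\Delta_n(\varepsilon)\le(\sigma+o(1))^n$.*
2. *If $\varepsilon>\sigma$, then $\varepsilon^n\le\Delta_n(\varepsilon)\le(1+O(1/n))\,\varepsilon^n$.*

## 4. Conditions for a nearly sharp bound

Until the end of Section 6, $n$ is 8 or 24. Let $\Lambda$ be $E_8$ or the Leech lattice, scaled to have minimal length 1, and let $f(x)=g(r_0x)=\phi*\phi$. Then $V$ is the covolume of $\Lambda$, and $\Delta_f$ is its packing density.

Let $K$ be the set of unit vectors in $\Lambda$, and put $\tau=|K|$. Call $u,v\in K$ *adjacent* if $\langle u,v\rangle=1/2$, and let $\nu$ be the number of vectors adjacent to a given one. We use the following standard facts [CS].

- Every nonzero vector of $\Lambda$ outside $K$ has length at least $\sqrt{3/2}$.
- The automorphism group of $\Lambda$ is transitive on $K$ and on ordered adjacent pairs.
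- The set $K$ contains a scaled copy of the root system $D_n$.

The next lemma adapts the uniqueness argument of [CE, Section 8] to sets that need not be periodic.

**Lemma 4.1.** *Suppose $Y\subset\mathbb R^n$ contains $0$, distinct points $y,z\in Y$ satisfy $|y-z|\ge1$ and $f(y-z)=0$, and $\sum_{y\in Y}\phi(w-y)$ is independent of $w$. Then $Y$ is an orthogonal image of $\Lambda$.*

*Proof.* Convolving with $\phi$ shows that $\sum_yf(w-y)$ is constant, and its value at $w=0$ is 1. Averaging over large balls, we find that $Y$ has $1/V$ points per unit volume.

Thus $r_0Y$ has one point per unit volume, and all its squared distances are even integers. By polarization it generates an even integral lattice $r_0L$, whose covolume is at least 1. Hence $r_0L$ is unimodular and $Y$ has relative density 1 in $L$.

It follows that every nonzero $v\in L$ is a difference of two points of $Y$, so $|v|\ge1$ and $f(v)=0$. The uniqueness of $E_8$ and the Leech lattice among even unimodular lattices with their minimal norms [CS] identifies $L$ with $\Lambda$. Finally, for $p\in L$ the equation $\sum_yf(p-y)=1$ forces $p\in Y$. ∎

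From now on, $\delta\le1/100$ is a small positive parameter and the slope is at most $\varepsilon\le\delta$. Constants $C$ depend only on $n$, while constants $C_\delta$ may also depend on $\delta$.

Call distinct centers *neighbors*, and write $x\sim y$, if $\rho_{xy}\le11/10$. Neighbors satisfy $|t_{xy}|\le 11\varepsilon/10$, and each center has at most $C$ neighbors. Define the *gap* between two balls by
$$s_{xy}=\frac{|x-y|^2-(d_x+d_y)^2/4}{d_xd_y}\ge0 .$$

Poisson summation shows that $\widehat f$ vanishes at the nonzero points of $\Lambda^*$, and these zeros are minima. The zeros of $f$ beyond radius 1 are local maxima. Differentiating the Poisson summation formula for $x\mapsto f(tx)$ at $t=1$ therefore gives $\tau f'(1)=-n$. Since also $f<0$ on $(1,11/10]$, we have $|f(\rho)|\ge(\rho-1)/C$ on that interval. Hence
$$\sum_{x\sim y}d_x^ns_{xy}\le CS. \tag{4.1}$$

**Definition 4.2.** A center $x$ is *regular* if its neighbors can be labeled bijectively as $y_u$, $u\in K$, so that for some orthogonal map $U$,
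$$\Bigl|\frac{y_u-x}{d_x}-Uu\Bigr|\le\delta\quad\text{for all }u\in K .$$

At a regular center, $y_u\sim y_v$ exactly when $u$ and $v$ are adjacent. Let
$$I=\sum_{x\text{ irregular}}d_x^n .$$

**Proposition 4.3.** *If $\varepsilon$ is sufficiently small in terms of $\delta$, then $I\le C_\delta S$.*

*Proof.* Define the scale invariant quantity
$$S_R(x)=d_x^{-n}\Bigl(\int_{B(x,Rd_x)}\Psi^2+\sum_{\substack{y,z\in X\cap B(x,Rd_x)\\ y\ne z}}m_{yz}^n|f(\rho_{yz})|\Bigr).$$
We claim that for some $R\ge6$, the conditions $\varepsilon\le R^{-2}$ and $S_R(x)\le1/R$ imply that $x$ is regular.

If not, take counterexamples with $R\to\infty$, normalized so that $x=0$ and $d_x=1$. The diameters of the balls centered in $B(0,R)$ are $1+O(1/R)$. Along a subsequence, the sets of centers converge locally to a set $Y\ni0$ whose distinct points satisfy $|y-z|\ge1$ and $f(y-z)=0$.

For $|y|\ge2|w|+1$, the term of $\nabla\Psi(w)$ indexed by $y$ has size at most $Cd_y^n|y|^{-n-1}$. By (2.1), the terms with $|y|\ge D\ge 2|w|+1$ contribute $O(1/D)$, uniformly along the sequence. Thus $\nabla\Psi$ converges locally uniformly to the gradient of $\sum_{y\in Y}\phi(w-y)$. That gradient is zero, because $\Psi\to0$ locally in $L^2$. By Lemma 4.1, $Y$ is a copy of $\Lambda$. Then $0$ is eventually regular, which is a contradiction.

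Fix such an $R$ and assume $\varepsilon\le R^{-2}$. Then $I\le R\sum_xd_x^nS_R(x)$. If two of the balls $B(x,Rd_x)$ meet, the corresponding diameters differ by a factor of at most 2, since $\varepsilon R\le1/6$. By (2.1), each point of $\mathbb R^n$ lies in at most $CR^n$ of these balls. Therefore $I\le CR^{n+1}S$. ∎

## 5. Möbius transformations

Let $x$ be a regular center. Define four averages:

- $A(x)$ is the average of $d_x/d_y-1$ over the neighbors $y$ of $x$;
- $G(x)$ is the average of $(d_x/d_y-1)^2$ over these neighbors;
- $P(x)$ is the average of $s_{xy}$ over these neighbors;
- $Q(x)$ is the average of $s_{yz}$ over pairs $y\sim z$ of neighbors of $x$.

The coefficient of $G$ in the next proposition is important, and an unspecified constant in its place would not suffice.

**Proposition 5.1.** *If $\delta$ is sufficiently small, then at every regular center*
$$A-\frac n4G\le Q-P+C\delta(P+Q). \tag{5.1}$$

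Let $K'\subset K$ be a copy of $D_n$, written in suitable coordinates as $\{(\pm e_i\pm e_j)/\sqrt2\}$. Inequality (5.1) is linear in the four averages. It is therefore enough to prove it with the averages restricted to $K'$, since we can then average over the automorphism group of $\Lambda$.

Fix a ball with center $0$ and diameter 1. A *configuration* $c$ assigns a center $y_u$ and a diameter $d_u$ to each $u\in K'$, with overlaps allowed. The standard configuration $c_0$ has $y_u=u$ and $d_u=1$. Let $s(c)$ be the vector of all gaps $s_{0u}$, together with the gaps $s_{uv}$ for adjacent $u,v$. Its differential at $c_0$ is given by
$$\dot s_{0u}=2\langle\dot y_u,u\rangle-\dot d_u,\qquad \dot s_{uv}=2\langle\dot y_u-\dot y_v,u-v\rangle-\dot d_u-\dot d_v. \tag{5.2}$$

**Lemma 5.2.** *The kernel of this differential has dimension at most $n(n+1)/2$.*

*Proof.* On the kernel, $\dot d_u$ is determined by $\dot y_u$, and $\langle\dot y_u,v\rangle+\langle\dot y_v,u\rangle=0$ for adjacent $u,v$. Introduce the affine functions
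$$\ell_u(z)=\langle\dot y_u,z\rangle-\langle\dot y_u,u\rangle\bigl(2\langle u,z\rangle-1\bigr).$$
The restriction of $\ell_u$ to the hyperplane $\langle u,z\rangle=1/2$ determines $\dot y_u$. Put $M(u,v)=\ell_u(v)+\ell_v(u)$. This vanishes when $u$ and $v$ are equal or adjacent. We show that it vanishes for all $u,v\in K'$.

If roots satisfy $u+u'=v+v'$, then on $K'$ the function
$$z\mapsto M(u,z)+M(u',z)-M(v,z)-M(v',z) \tag{5.3}$$
agrees with the affine function $\ell_u+\ell_{u'}-\ell_v-\ell_{v'}$. Suppose $\{u,u'\}$ and $\{v,v'\}$ are distinct orthogonal pairs with the same sum. Then each of $u,u'$ is adjacent to each of $v,v'$. Adding the values of (5.3) at $u,u'$ and subtracting those at $v,v'$ gives
$$M(u,u')+M(v,v')=0 .$$
Every orthogonal pair in $D_n$ is one of at least three orthogonal pairs with the same sum. Hence $M$ vanishes on orthogonal pairs.

Now let $p,q,q'$ be vectors of the form $\pm e_i/\sqrt2$ on three different axes, and take $u,u'=p\pm q$ and $v,v'=p\pm q'$. Consider the roots $p\pm e_j/\sqrt2$, together with the roots supported on the other $n-3$ axes. They have nonnegative inner products with $u,u',v,v'$, so (5.3) vanishes at them. They also span $\mathbb R^n$ affinely, so (5.3) vanishes identically.

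A pair with inner product $-1/2$ has the form $(p+q,\,q''-q)$. Choose $q'$ on a fourth axis and evaluate (5.3) at $z=q''-q$. The last three terms vanish, so the first does too. Evaluating at $z=-p-q$ then shows that $M$ vanishes on antipodal pairs.

Thus $\ell_u(v)=-\ell_v(u)$ for all roots. Choose $n+1$ affinely independent roots. The skew-symmetric matrix $(\ell_u(v))$ indexed by them determines their functions $\ell_u$, and hence all the others. ∎

*Proof of Proposition 5.1.* The Möbius transformations preserving the central ball form a Lie group of dimension $n(n+1)/2$. Its Lie algebra consists of the vector fields
$$z\mapsto Wz+\bigl(|z|^2+\tfrac14\bigr)b-2\langle b,z\rangle z,$$
with $W$ skew-symmetric and $b\in\mathbb R^n$. Such a field gives $\dot d_u=-2\langle b,u\rangle$, and if $b=0$ it gives $\dot y_u=Wu$. So only the zero field fixes $c_0$.

The images of $c_0$ under transformations near the identity therefore form a submanifold $\mathcal O$ of dimension $n(n+1)/2$. Möbius transformations preserve tangency, so $s=0$ on $\mathcal O$. By Lemma 5.2, the differential of $s$ is injective on a complement of the tangent space of $\mathcal O$. Hence, for $c$ near $c_0$,
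$$\operatorname{dist}(c,\mathcal O)\le C|s(c)|. \tag{5.4}$$

Consider the smooth function on configurations
$$\Xi=A+\frac{n+1}4A^2-\frac n4G-Q+P .$$
We first check that it vanishes on $\mathcal O$, where $P=Q=0$. For an orthogonal map, $A=G=0$. Any other transformation is an inversion about some point $p$ followed by a similarity. It sends the ball of diameter 1 about $z$ to a ball whose reciprocal diameter is proportional to $|z-p|^2-1/4$. With $\alpha=(|p|^2-1/4)^{-1}$, this gives
$$1/d_u-1=\alpha\bigl(1-2\langle p,u\rangle\bigr).$$
Over $K'$, the average of $\langle p,u\rangle$ is $0$ and the average of its square is $|p|^2/n$. So $A=\alpha$ and
$$nG=\alpha^2(n+4|p|^2)=4\alpha+(n+1)\alpha^2,$$
as required.

Next we check that the differential of $\Xi$ vanishes at $c_0$. The map $v\mapsto u-v$ permutes the roots adjacent to $u$, so their average is $u/2$. Let $\beta$ be the average of $2\langle\dot y_u,u\rangle$. Averaging (5.2) gives $\dot P=\beta+\dot A$ and $\dot Q=\beta+2\dot A$. Hence $\dot\Xi=0$.

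These two facts imply $|\Xi(c)|\le C|c-c_0|\operatorname{dist}(c,\mathcal O)$ near $c_0$. After a similarity, a regular center gives a configuration with $|c-c_0|\le C\delta$. Its gaps are nonnegative, so $|s(c)|\le C(P+Q)$. By (5.4), $\Xi\le C\delta(P+Q)$. Dropping the term in $A^2$ proves (5.1). ∎

## 6. Dimensions 8 and 24

We measure the variation of the radii by
$$H=\sum_xd_x^ne(x),\qquad\text{where}\qquad e(x)=\sum_{y\sim x}\log^2(d_x/d_y).$$

**Lemma 6.1.** *If $\delta$ is sufficiently small, then $H\le C\delta S+C_\delta\varepsilon I$.*

*Proof.* Let $k(x)$ be the distance in the neighbor graph from $x$ to the set of irregular centers, with $k(x)=\infty$ if there is no path. Put
$$\chi(x)=\min(1,\delta k(x)),\qquad w_x=\chi(x)d_x^n .$$
Then $w_x=0$ at irregular centers, and $|w_x-w_y|\le C\delta d_x^n$ for neighbors. Multiply (5.1) by $w_x$ and sum over the regular centers. By (4.1),
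$$\sum_xw_x\Bigl(A-\frac n4G\Bigr)\le\sum_xw_x(Q-P)+C\delta S. \tag{6.1}$$

In the sum on the right, the coefficient of the gap on an edge $\{y,z\}$ is
$$\frac2{\tau\nu}\sum_{x:\ x\sim y,\ x\sim z}w_x-\frac{w_y+w_z}\tau .$$
If $y$ or $z$ is regular, then they have exactly $\nu$ common neighbors, so this coefficient is $O(\delta d_y^n)$. If neither is regular, then each weight in it is $O(\delta d_y^n)$. By (4.1) again, the right side of (6.1) is at most $C\delta S$.

Now collect the left side by edges. Suppose $x\sim y$ and $\chi(x)=\chi(y)=1$. Put $\lambda=\log(d_x/d_y)=O(\varepsilon)$ and
$$\psi(\lambda)=e^{n\lambda/2}\Bigl(e^\lambda-1-\frac n4(e^\lambda-1)^2\Bigr).$$
The contribution of this edge is
$$\frac{(d_xd_y)^{n/2}}\tau\bigl(\psi(\lambda)+\psi(-\lambda)\bigr)=\frac{(d_xd_y)^{n/2}}\tau\Bigl(\Bigl(\frac n2+1\Bigr)\lambda^2+O(\lambda^4)\Bigr).$$
This is at least a fixed positive multiple of the contribution of the same edge to $H$.

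Every other edge contributes $O(\varepsilon d_x^n)$, both to $H$ and to the left side of (6.1). Such an edge has an endpoint within graph distance $1/\delta$ of an irregular center. Degrees are bounded and neighboring diameters are comparable, so these edges contribute at most $C_\delta\varepsilon I$ in absolute value. ∎

It remains to compare the long-range error $E$ with $H$.

**Lemma 6.2.** *We have $E\le C(H+\varepsilon^2I)$.*

*Proof.* First suppose $z$ is regular, and $y$ is a center other than $z$ and its neighbors. We claim that some neighbor of $z$ is closer to $y$ than $z$ is, by at least $d_z/100$.

The slope condition gives $\rho:=|y-z|/d_z\ge1.05$. Every unit vector has inner product at least $1/2$ with some element of $K$, because $K$ is a largest kissing configuration [Lev], [OS]. So some neighbor of $z$ lies within distance $d_z(\sqrt{\rho^2-\rho+1}+\delta)$ of $y$. The claim follows from
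$$\rho-\sqrt{\rho^2-\rho+1}\ge\frac{\rho-1}{2\rho}>\frac1{50}.$$

For $D\ge1$, let $\mathcal N(x,D)$ be the set of centers $z$ with $|z-x|\le2Dd_x$ and $d_x/2\le d_z\le2d_x$. We show that
$$\omega(x,D)^2\le CD^2\sum_{z\in\mathcal N(x,D)}\bigl(e(z)+\varepsilon^2\mathbf 1_{z\text{ irregular}}\bigr). \tag{6.2}$$
If $\mathcal N(x,D)$ contains an irregular center, this follows from $\omega(x,D)\le2\varepsilon D$.

Otherwise, take $y$ attaining the maximum that defines $\omega(x,D)$. Walk from $x$ toward $y$, stepping to $y$ if it is a neighbor and using the claim if it is not. Stop upon reaching $y$ or a center whose diameter lies outside $[d_x/2,2d_x]$. The walk has at most $200D+1$ steps, and they start at distinct points of $\mathcal N(x,D)$. Along it, the total variation of $\log d$ is at least
$$\min\bigl(|\log(d_x/d_y)|,\ \log2\bigr)\ge\omega(x,D)/2 .$$
The Cauchy–Schwarz inequality now gives (6.2).

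By (2.1), a given $z$ lies in $\mathcal N(x,D)$ for at most $CD^n$ centers $x$. Therefore
$$\sum_xd_x^n\omega(x,D)^2\le CD^{n+2}(H+\varepsilon^2I),$$
and the lemma follows from (3.2). ∎

*Proof of Theorem 3.2.* Proposition 4.3 and the two lemmas give
$$E\le(C\delta+C_\delta\varepsilon)S .$$
Choose $\delta$ small, and then $\varepsilon$ small. Inequality (3.1) becomes
$$\frac{2^n|T|}{v_n}(\Delta_f-\Delta)\ge\frac S2\ge0 .$$
This proves the upper bound, and $\Lambda$ attains it.

If $\Delta=\Delta_f$, then $S=0$ and hence $E=0$, so all the diameters are equal. Scale them to be 1 and translate a center to the origin. The equation $S=0$ then supplies the hypotheses of Lemma 4.1. ∎

## 7. High dimensions

The lower bound in Theorem 3.4 is elementary. By the Vitali covering theorem, there are periodic packings by balls of unrestricted sizes whose densities approach 1. Shrinking each ball about its center by the factor $\varepsilon$ produces a packing of slope at most $\varepsilon$. Hence $\Delta_n(\varepsilon)\ge\varepsilon^n$.

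For the upper bounds we use a local form of the asymptotic linear programming bound.

**Proposition 7.1** (Zubrilina [Z, Lemma 7]). *Fix $r>1$. In a periodic subset of $\mathbb R^n$ with minimal distance at least 1, the mean number of other points within distance $r$ of a point is at most $(2\sigma r)^ne^{o(n)}$, uniformly in the set.*

Two balls of radius $\rho$ with centers at distance $r\le2\rho$ intersect inside a ball of radius $\rho\sqrt{1-r^2/4\rho^2}$. Also, $r\sqrt{1-r^2/4\rho^2}\le\rho$. Divide the range of distances into short intervals, apply Proposition 7.1 to each, and let their length tend to zero after $n\to\infty$. For any such periodic set, and any $\rho_n\to\rho>0$, we get
$$\sum_{x\ne y}\operatorname{vol}\bigl(B(x,\rho_n)\cap B(y,\rho_n)\bigr)\le e^{o(n)}(2\sigma\rho)^n\sum_x\operatorname{vol}B(x,\rho_n). \tag{7.1}$$

For balls of different sizes we need one more estimate.

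**Lemma 7.2.** *If $x\ne y$, $t>1$, and $tR'\le R$, then*
$$\operatorname{vol}\bigl(B(x,R)\cap B(y,R')\bigr)\le n\Bigl(\frac2{1+t^2}\Bigr)^{(n-1)/2}\operatorname{vol}\bigl(B(x,R)\cap B(y,tR')\bigr).$$

*Proof.* We may assume that the left side is positive. Each intersection is a convex solid of revolution. If it has length $b$ along its axis and greatest radius $h$, then its volume lies between $bv_{n-1}h^{n-1}/n$ and $bv_{n-1}h^{n-1}$. With $r=|x-y|$, the minimax theorem gives
$$h^2=\max_a\min\bigl(R^2-a^2,\ R'^2-(a-r)^2\bigr)=\min_{0\le\lambda\le1}\bigl(\lambda R'^2+(1-\lambda)R^2-\lambda(1-\lambda)r^2\bigr).$$
When $R'$ is replaced by $tR'\le R$, the minimum is attained at some $\lambda\ge1/2$. So $h^2$ increases by at least $(t^2-1)R'^2/2\ge(t^2-1)h^2/2$, while $b$ does not decrease. ∎

*Proof of Theorem 3.4.* Given a periodic packing of slope at most $\varepsilon$, put
$$R_x=(1-n^{-2})\frac{d_x}{2\varepsilon},\qquad N=\sum_{x\in X}\mathbf 1_{B(x,R_x)} .$$
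By the Cauchy–Schwarz inequality,
$$(1-n^{-2})^n\varepsilon^{-n}\Delta=\frac1{|T|}\int_TN\le\frac{\int_TN^2}{\int_TN}. \tag{7.2}$$

If $d_y\le d_x/(2n^2)$, then $|x-y|\ge(d_x-d_y)/2\varepsilon\ge R_x+R_y$, so the enlarged balls do not overlap. Divide the centers into classes
$$X_j=\{x:\ e^{j/n}\le d_x<e^{(j+1)/n}\}.$$
Enlarged balls from $X_j$ and $X_k$ can overlap only if $|j-k|\le J$, where $J=O(n\log n)$.

For fixed $t\ge1$, let $N_j^t=\sum_{x\in X_j}\mathbf 1_{B(x,tR_x)}$ and $\mu_j=\int_TN_j^1$. The set $X_j$ has minimal distance at least $e^{j/n}$. Applying (7.1) with $\rho=t/2\varepsilon$ gives
$$\int_T(N_j^t)^2\le e^{o(n)}\bigl(1+(\sigma t/\varepsilon)^n\bigr)t^n\mu_j. \tag{7.3}$$
Taking $t=1$, we obtain
$$\int_TN^2\le(2J+1)\sum_j\int_T(N_j^1)^2\le e^{o(n)}\bigl(1+(\sigma/\varepsilon)^n\bigr)\int_TN .$$
By (7.2), $\Delta\le e^{o(n)}(\varepsilon^n+\sigma^n)$. This proves the first assertion.

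Now suppose $\varepsilon>\sigma$, and fix $t>1$ with $\sigma t^2<\varepsilon$. For $j\ge k$, let $O_{jk}$ be the sum of $\operatorname{vol}(B(x,R_x)\cap B(y,R_y))$ over distinct $x\in X_j$ and $y\in X_k$.

If $j-k\le n\log t+1$, apply (7.1) to $X_j\cup X_k$, which has minimal distance at least $e^{k/n}$, with $\rho=t/2\varepsilon$. This gives
$$O_{jk}\le e^{o(n)}(\sigma t^2/\varepsilon)^n(\mu_j+\mu_k).$$
Otherwise $tR_y\le R_x$ for every pair in the sum. Lemma 7.2, the Cauchy–Schwarz inequality, and (7.3) give
$$O_{jk}\le n\Bigl(\frac2{1+t^2}\Bigr)^{(n-1)/2}\int_TN_j^1N_k^t\le e^{o(n)}\Bigl(\frac{2t}{1+t^2}\Bigr)^{n/2}\sqrt{\mu_j\mu_k}.$$

Both coefficients are exponentially small, and $O_{jk}=0$ for $j-k>J$. Therefore $\int_TN^2\le(1+e^{-cn})\int_TN$ for some $c>0$ and all large $n$, uniformly in the packing. The second assertion follows from (7.2). ∎

## Appendix A. Technicalities about density

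By the density of a general packing we mean its upper density. This is the limit superior, as $R\to\infty$, of the supremum over all balls of radius $R$ of the fraction covered.

Suppose a packing has upper density $\Delta$, slope at most $\varepsilon>0$, and radii at most $r$. Fix $\eta>0$ and $\ell>0$. Averaging over translates inside a much larger ball shows that some cube of side $\ell$ is covered to a fraction at least $\Delta-\eta$. The balls that cross its boundary account for a fraction $O(r/\ell)$. So, for large $\ell$, finitely many balls contained in the cube cover a fraction at least $\Delta-2\eta$.

Repeat these balls with period $\ell+r/\varepsilon$ in each coordinate. Centers in different copies are at distance at least $r/\varepsilon$, so the slope is still at most $\varepsilon$. For large $\ell$ the density is at least $\Delta-3\eta$. If $\varepsilon=0$, no space between the copies is needed.

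## Appendix B. Square roots

Let $g$ be as in Proposition 2.1. We show that $\widehat g$ is the square of a real radial Schwartz function. The inverse Fourier transform of that function, suitably rescaled, is the function $\phi$ of Section 4.

On $(0,\infty)$ the function $\widehat g$ is analytic and nonnegative, so its zeros have even order. It therefore has a real analytic square root, which we take to be positive near $0$. Since $\widehat g(0)>0$, this square root defines a smooth radial function on $\mathbb R^n$. For $r>\sqrt2$ it equals
$$\pm\sin(\pi r^2/2)\sqrt{h(r^2)},\qquad\text{where}\qquad h(u)=\int_0^\infty B(t)e^{-\pi ut}dt .$$

The function $h$ is positive and decreasing, and $h(u)=\widehat g(\sqrt u)$ at odd integers $u\ge3$. Hence it decays faster than any power of $u$. For $u\ge3$ and $j\le m$, Hölder's inequality gives
$$|h^{(j)}|\le h^{1-j/m}\,|h^{(m)}|^{j/m}\le C_m\,h^{1-j/m}.$$
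The $k$th derivative of $\sqrt h$ is a linear combination of products $\sqrt h\prod_i(h^{(j_i)}/h)$ with $\sum_ij_i=k$. Taking $m=4k$ shows that it is $O(h^{1/4})$. Thus all derivatives of the square root decay rapidly.

## References

[B] G. Blind, Über Unterdeckungen der Ebene durch Kreise, *J. Reine Angew. Math.* **236** (1969), 145–173.

[BRR] K. J. Böröczky, D. Radchenko, and J. P. G. Ramos, A quantitative stability result for the sphere packing problem in dimensions 8 and 24, *J. Reine Angew. Math.* **808** (2024), 241–270.

[CE] H. Cohn and N. Elkies, New upper bounds on sphere packings I, *Ann. of Math.* **157** (2003), 689–714.

[CKMRV] H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, and M. Viazovska, The sphere packing problem in dimension 24, *Ann. of Math.* **185** (2017), 1017–1033.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, third edition, Springer-Verlag, New York, 1999.

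[LOV] D. de Laat, F. M. de Oliveira Filho, and F. Vallentin, Upper bounds for packings of spheres of several radii, *Forum Math. Sigma* **2** (2014), e23.

[Lev] V. I. Levenshtein, Bounds for packings in $n$-dimensional Euclidean space, *Soviet Math. Dokl.* **20** (1979), 417–421.

[OS] A. M. Odlyzko and N. J. A. Sloane, New bounds on the number of unit spheres that can touch a unit sphere in $n$ dimensions, *J. Combin. Theory A* **26** (1979), 210–214.

[O1] OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 1, 2026.

[O2] OpenAI, A sharp Fourier certificate for planar circle packing, preprint, 2026.

[V] M. S. Viazovska, The sphere packing problem in dimension 8, *Ann. of Math.* **185** (2017), 991–1015.

[Z] N. Zubrilina, Beyond Cohn–Elkies, 2026, arXiv:2612.31342.
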